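\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\sA}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Gibbsianness, optimal trajectories and differentiability\\ for mean-field dynamics in any dimension}
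\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraaij, Redig and van Zuijlen conjectured that, for a time-evolved mean-field system, Gibbsianness, uniqueness of optimal trajectories and differentiability of the rate function are equivalent. They proved that the last two are equivalent in dimension one.

We prove the full equivalence, at every empirical measure of full support, for irreducible jump dynamics on any finite spin space and for interacting diffusions on compact manifolds. The dynamics need not be reversible, and the initial law may be any exchangeable law with a large deviation principle. We also prove it for diffusions in $\R^d$ that interact through their mean.

At the boundary the conjecture is false as stated. We give counterexamples, and prove a corrected form that holds at every empirical measure.
\end{abstract}

\section{Introduction}

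A mean-field Gibbs measure that evolves under a stochastic dynamics can cease to be Gibbs: the conditional law of one spin then depends discontinuously on the empirical measure of the others \cite{KN07}. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR10} proposed to detect this from the variational problem for the rate function at time $t$,
\begin{equation}\label{eq:It}
I_t(\nu)=\inf_{\gamma:\,\gamma_t=\nu}\Big\{I_0(\gamma_0)+\int_0^t\cL(\gamma_s,\dot\gamma_s)\dd s\Big\},
\end{equation}
where $I_0$ is the initial rate function and $\cL$ is the Lagrangian of the dynamics. Kraaij, Redig and van Zuijlen \cite{KRZ} conjectured that, in wide generality, the following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the system is Gibbs at time $t$;
\item the minimizer in \eqref{eq:It} is unique for each $\nu$;
\item $I_t$ is differentiable.
\end{enumerate}
Their main result \cite[Theorem 2.13]{KRZ} is the equivalence of (b) and (c), point by point, under three restrictions. The variable $\nu$ is one-dimensional, it lies in the interior of its domain, and $I_0$ is $C^1$ with a derivative that diverges at the boundary.

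We remove these restrictions and include (a). For jump dynamics on a finite set and diffusions on a compact manifold, with no regularity of $I_0$, we show that (b)$\Rightarrow$(a)$\Rightarrow$(c) at every $\nu$. All three are equivalent if $\nu$ has full support (Theorem \ref{thm:main}). Without full support both implications can be strict (Theorem \ref{thm:examples}), but the equivalence is restored if time is allowed to vary in (a) and (c) (Theorem \ref{thm:boundary}). Theorem \ref{thm:Rd} proves the conjecture for the real-valued model of \cite{KRZ} in every dimension.

The proof has two main ingredients. First, we write an optimal trajectory as a product $\gamma_s=\phi_s\psi_s\lambda$. In the variables $(\phi,\psi)$ the Hamilton equations are regular at the boundary, so the blow-up of momenta studied in \cite{KRZ} disappears. Second, we treat the $N$-particle transition density as a permanent. Expanding it along a row and along a column gives a contraction, whose fixed point identifies the limiting conditional law.

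\smallskip
\textbf{Comparison with existing literature.}
The link between (a) and (b) has been studied model by model: for Curie--Weiss spins in \cite{KN07,EK10,FHM13}, for Kac interactions in \cite{FHM14}, for independent Brownian motions in \cite{HRZ15}, and for Widom--Rowlinson and Potts spins in \cite{KK19,KM21}. Except in \cite{EK10}, the spins there evolve independently. K\"ulske and Opoku \cite{KO08} deduce Gibbsianness from uniqueness of constrained minimizers for single-site transforms of smooth mean-field models.

The link between (b) and (c) is classical on open subsets of $\R^d$ \cite{CS04}. For mean-field control of diffusions, Cardaliaguet and Souganidis \cite{CS23} use a unique continuation argument of Lions--Malgrange type \cite{LM60}. We take this idea from them and run it in negative Sobolev spaces, which allows singular $\nu$. Our two-point problem is a mean-field Schr\"odinger problem in the sense of \cite{BCGL20}, and the product form of its solution goes back to Schr\"odinger. Large deviations of randomly matched bridges come from \cite{AK08,Tr08}.

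\smallskip
\textbf{Overview.}
Section \ref{sec:results} contains the models and the results. Section \ref{sec:bridges} finds the exponential order of the transition densities, Section \ref{sec:optimizers} studies the optimizers, and Section \ref{sec:ratios} treats ratios of transition densities. Section \ref{sec:proofs} combines these to prove the main theorems. Section \ref{sec:Rd} deals with the $\R^d$-space model and Section \ref{sec:examples} with the counterexamples.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Jump dynamics and interacting diffusions}

Let $E$ be a compact spin space with a reference probability measure $\lambda$. Let $\cP$ be the set of probability measures on $E$, with the weak topology. We write $\mu[f]=\int f\dd\mu$, $\|\cdot\|$ for the total variation norm, and $L(\sigma)$ for the empirical measure of a configuration $\sigma$. For a probability measure $Q$ and a finite measure $R$, put $\Ent(Q|R)=Q[\log(\mathrm dQ/\mathrm dR)]$ if $Q\ll R$, and $\infty$ otherwise. We abbreviate $\Ent(\nu)=\Ent(\nu|\lambda)$.

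A function $F$ on $\cP$ has derivative $DF$ if $DF$ is continuous on $\cP\times E$, $\mu[DF(\mu,\cdot)]=0$, and
\[
F(\mu')-F(\mu)=\int_0^1(\mu'-\mu)\big[DF(\mu+\theta(\mu'-\mu),\cdot)\big]\dd\theta .
\]
In our systems, each of the $N$ spins moves with a generator $A_\mu$, where $\mu$ is the current empirical measure. We consider two models.

\emph{The jump model.} Here $E$ is the vertex set of a finite, strongly connected directed graph, $\lambda$ is uniform, and
\[
A_\mu f(x)=\sum_{y:\,x\to y}r(x,y,\mu)\,(f(y)-f(x)).
\]
For each edge, $r(x,y,\cdot)$ is strictly positive on $\cP$ and has a Lipschitz derivative.

\emph{The diffusion model.} Here $E$ is a compact connected Riemannian manifold of dimension $d$ without boundary, $\lambda$ is the normalized volume, and
\[
A_\mu f=\tfrac12\Delta f+b(\cdot,\mu)\cdot\nabla f .
\]
Let $W^l$ be the $L^2$-Sobolev space of order $l\in\mathbb Z$. For every $l>d/2$, the maps $\mu\mapsto b(\cdot,\mu)$ and $\mu\mapsto Db(\cdot,\mu,\cdot)$ are assumed Lipschitz from $(\cP,\|\cdot\|_{W^{-l}})$ into $C^l$. This holds for $b(x,\mu)=\int b_1(x,z)\mu(\mathrm dz)$ with any smooth $b_1$, for instance for mean-field rotators and Heisenberg spins.

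\begin{assumption}\label{ass}
The dynamics is one of these two. The initial laws $\mu_{N,0}$ on $E^N$ are exchangeable, and under them $L$ satisfies a large deviation principle at speed $N$ with a lower semicontinuous rate function $I_0:\cP\to[0,\infty]$.
\end{assumption}

For $t>0$ the law $\mu_{N,t}$ at time $t$ has a continuous positive density $\rho_{N,t}$ with respect to $\lambda^N$ (Section \ref{sec:bridges}). We use this density to define conditional laws. The first notion below is the one in \cite{KN07,KRZ}.

\begin{definition}
A measure $\nu\in\cP$ is \emph{good} at time $t$ if $\mu_{N,t}(\mathrm d\sigma_1\,|\,\sigma^N)$ converges weakly, to one and the same limit, for all sequences $\sigma^N\in E^{N-1}$ with $L(\sigma^N)\to\nu$. Otherwise $\nu$ is \emph{bad}. It is \emph{stably good} if this convergence also holds with $t$ replaced by any sequence $t_N\to t$.
\end{definition}

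\subsection{The path-space cost}

In the diffusion model, the cost in \eqref{eq:It} is infinite unless $\Ent(\nu)<\infty$, whereas goodness makes sense for all $\nu$. We therefore subtract the entropy of the end point.

Fix $t>0$. Let $\Omega$ be the space of paths $[0,t]\to E$, c\`adl\`ag in the jump model and continuous in the diffusion model. For a law $Q$ on $\Omega$, write $Q_s$ for its marginal at time $s$. The \emph{reference process} is the chain with rate one on every edge, or Brownian motion. Its law started from $x$ is $\int R_{x,y}\,\lambda(\mathrm dy)$. Here $R_{x,y}=p(x,y)\bar R_{x,y}$, where $p>0$ is the transition density and $\bar R_{x,y}$ is the bridge law. Both are continuous in $(x,y)$.

To write Girsanov's formula once for both models, we define a vector-valued process $Z$ and a function $B$ on $E\times\cP$.
\begin{itemize}[itemsep=0pt]
\item In the jump model, $Z_s$ lists the numbers of jumps along each edge up to time $s$, followed by $s$. Put $B(x,\mu)=\big((\log r(e,\mu))_e,\ \sum_{y:x\to y}(1-r(x,y,\mu))\big)$.
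\item In the diffusion model, embed $E$ isometrically in a Euclidean space. Put $Z_s=(\omega_s,s)$ and $B=(b,-\frac12|b|^2)$. Integrals against $Z$ are It\^o integrals.
\end{itemize}
A \emph{trajectory} is a continuous map $\gamma:[0,t]\to\cP$. Define
\[
R^\gamma_{x,y}=\exp\Big(\int_0^tB(\omega_{s-},\gamma_s)\cdot\mathrm dZ_s\Big)R_{x,y},\qquad
R^\gamma_{\mu,\nu}=\iint R^\gamma_{x,y}\,\mu(\mathrm dx)\nu(\mathrm dy),
\]
and define $R_{\mu,\nu}$ and $\bar R_{\mu,\nu}$ in the same way. Then $R^\gamma_{\mu,\lambda}$ is the law of the Markov process with generators $A_{\gamma_s}$ and initial law $\mu$. The \emph{reduced action} is
\begin{equation}\label{eq:action}
\cA(\gamma)=\inf\big\{\Ent(Q|R^\gamma_{\gamma_0,\gamma_t}):Q_s=\gamma_s\text{ for all }s\big\}.
\end{equation}
By the chain rule for entropy,
\[
\cA(\gamma)+\Ent(\gamma_t)=\inf\big\{\Ent(Q|R^\gamma_{\gamma_0,\lambda}):Q_s=\gamma_s\text{ for all }s\big\}.
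\]
The right-hand side is the entropy representation of the action $\int_0^t\cL\dd s$ belonging to the Hamiltonian $H(\mu,f)=\mu[e^{-f}A_\mu e^f]$; see \cite{DG87,Le95}. We use this identification only to connect our statements with \eqref{eq:It}.

\begin{definition}
Let $V_t(\nu)=\inf\{I_0(\gamma_0)+\cA(\gamma):\gamma_t=\nu\}$. A minimizer is an \emph{optimal trajectory} for $(t,\nu)$.

We call $V_t$ \emph{differentiable} at $\nu$ if there is $g\in C(E)$ such that
\[
V_t(\nu')=V_t(\nu)+(\nu'-\nu)[g]+o(\|\nu'-\nu\|),\qquad \nu'\in\cP .
\]
We then write $\nabla V_t(\nu)=g$, which is unique modulo constants. A \emph{reachable gradient} at $(t,\nu)$ is a uniform limit, modulo constants, of gradients $\nabla V_{t_n}(\nu_n)$, where $(t_n,\nu_n)\to(t,\nu)$ and each $\nu_n$ has full support.
\end{definition}

When $\Ent(\nu)<\infty$, the optimal trajectories are the minimizers in \eqref{eq:It}. In the interior of a finite-dimensional simplex, $V_t$ is differentiable exactly where $I_t$ is.

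\subsection{Regularity of the rate function and Gibbsianness}

In the next three theorems Assumption \ref{ass} is in force and $t>0$.

\begin{theorem}\label{thm:regularity}
The function $V_t$ is finite and continuous on $\cP$, and
\[
\sup_{\sigma\in E^N}\big|\tfrac1N\log\rho_{N,t}(\sigma)+V_t(L(\sigma))\big|\to0 .
\]
In particular, the rate function at time $t$ is $I_t=\Ent+V_t$.

Every $\nu$ has an optimal trajectory. Each optimal trajectory carries a continuous function $\phi_t>0$ on $E$ such that
\begin{equation}\label{eq:super}
V_t(\nu')\le V_t(\nu)-(\nu'-\nu)[\log\phi_t]+C\|\nu'-\nu\|^2\qquad\text{for all }\nu'\in\cP,
\end{equation}
where $C$ depends only on $t$ and the dynamics. Two optimal trajectories for $(t,\nu)$ with proportional $\phi_t$ coincide.
\end{theorem}

\begin{theorem}\label{thm:main}
For $\nu\in\cP$ consider the statements
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
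\item $\nu$ is good at time $t$;
\item there is exactly one optimal trajectory for $(t,\nu)$;
\item $V_t$ is differentiable at $\nu$.
\end{enumerate}
Always \textup{(b)}$\Rightarrow$\textup{(a)}$\Rightarrow$\textup{(c)}. If $\nu$ has full support, the three are equivalent. At a good $\nu$, the limiting conditional law is proportional to $e^{-\nabla V_t(\nu)}\lambda$, and the conditional densities converge uniformly.
\end{theorem}

\begin{theorem}\label{thm:boundary}
For every $\nu\in\cP$, statement \textup{(b)} is equivalent to each of the following:
\begin{enumerate}[itemsep=0pt]
\item[\textup{(a$^*$)}] $\nu$ is stably good at time $t$;
\item[\textup{(c$^*$)}] there is exactly one reachable gradient at $(t,\nu)$.
\end{enumerate}
\end{theorem}

The next result shows that full support cannot be dropped from Theorem \ref{thm:main}, and that the regularity of the rates is optimal on the H\"older scale.

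\begin{theorem}\label{thm:examples}
Let $E=\{-1,1\}$ and $\mu_{N,0}\propto e^{-NV(m)}\lambda^N$, where $m$ is the magnetization.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Let $r\equiv1$, $V(m)=-\frac\beta2m^2+hm$ with $\beta>1$ and $h>0$, and $e^{-2t}=\tanh h$. Then $V_t$ is $C^1$ on all of $\cP$, but $\delta_1$ is bad.
\item Let $r\equiv1$ and $t>0$. There is a smooth $V$ for which $\delta_1$ is good and has two optimal trajectories.
\item For each $\alpha\in(0,1)$ there are positive rates of class $C^{1,\alpha}$, a $V\in C^1$ and a $t>0$ such that $I_t$ is $C^1$ near $m=0$, while \eqref{eq:It} has infinitely many minimizers at $m=0$.
\end{enumerate}
\end{theorem}

\subsection{The $\R^d$-space model}

Let $\lambda$ be the standard Gaussian measure on $\R^d$, and let $\mu_{N,0}\propto e^{-NV(m)}\lambda^N$, where $m$ is the mean of the spins and $V\ge0$ is continuous. The spins solve
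\[
\mathrm dX^i=b(M)\dd s+\mathrm dW^i,\qquad M=\tfrac1N\textstyle\sum_iX^i,
\]
with independent Brownian motions $W^i$. We assume that $b$ has a locally Lipschitz derivative and that $x\cdot b(x)\le C(1+|x|^2)$. In \eqref{eq:It} we now have $I_0(x)=V(x)+\frac12|x|^2+\mathrm{const}$ and $\cL(x,v)=\frac12|v-b(x)|^2$. As in \cite{KRZ}, a point $\alpha\in\R^d$ is \emph{good} if the conditional law of one spin has a single weak limit whenever the mean of the other spins tends to $\alpha$.

\begin{theorem}\label{thm:Rd}
For $t>0$ and $\alpha\in\R^d$ the following are equivalent: \textup{(a)} $\alpha$ is good; \textup{(b)} the minimizer in \eqref{eq:It} is unique; \textup{(c)} $I_t$ is differentiable at $\alpha$. The limiting conditional law is then Gaussian, with mean $\alpha-(1+t)\nabla I_t(\alpha)$ and covariance $(1+t)\mathrm{Id}$.
\end{theorem}

\subsection{Remarks on the results}

\begin{remark}
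Theorems \ref{thm:main} and \ref{thm:Rd} contain the equivalence of (b) and (c) for both concrete model classes of \cite{KRZ}. The jump rates allowed there are $C^1$ on $\cP$ and $C^2$ in its interior. This suffices for Theorem \ref{thm:main} at interior points. Indeed, we use the Lipschitz bound on $Dr$ in only two places: in \eqref{eq:taylor}, where an error $o(\eps)$ would do, and in Proposition \ref{prop:uc}, along trajectories that then stay in the interior for $0<s\le t$.

We do not treat the abstract one-dimensional Hamiltonians that \cite{KRZ} also allows, nor rates that vanish. We take the coefficients independent of $N$, which plays no role for (b) and (c). Strong connectivity is needed for arbitrary initial laws: if all spins start in a closed proper subset of $E$, then $I_t=\infty$ on the interior of $\cP$.
\end{remark}

\begin{remark}
In Theorem \ref{thm:examples}(i), $t$ is the time at which a bad magnetization reaches the boundary. That the model is still non-Gibbs at this instant was found in \cite{FHM13}. The point here is that $I_t$ does not detect it, so that (c) does not imply (a) even in the global form of the conjecture.
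\end{remark}

\section{Bridges and transition densities}\label{sec:bridges}

For $x,y\in E^N$, let $R_{x,y}$ and $\bar R_{x,y}$ denote the product measures on $\Omega^N$. Write $Z^i=Z(\omega^i)$ and $\bL_N=\frac1N\sum_i\delta_{\omega^i}$, and let $L_s$ be the marginal of $\bL_N$ at time $s$. Time integrals without limits run over $[0,t]$. Constants may depend on $t$ and on the dynamics.

\subsection{An exponential estimate}

\begin{lemma}\label{lem:exp}
There is a constant $c$, and for each $\theta>0$ a constant $C_\theta$, such that for all $N$, all $x,y\in E^N$ and all predictable $h^i$ with $|h^i|\le\theta$,
\[
\bar R_{x,y}\Big[\exp\sum_{i=1}^N\Big(\int h^i\cdot\mathrm dZ^i-C_\theta\int|h^i|\dd s\Big)\Big]\le e^{cN}.
\]
\end{lemma}

\begin{proof}
In the jump model, each bridge law is at most $1/\min p$ times the law of the reference chain. Apply the exponential martingale of the jump counts, together with $e^u-1\le e^\theta|u|$ for $|u|\le\theta$.

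In the diffusion model we use the heat kernel bounds \cite[Chapter 5]{Hs02}, \cite{LY86}
\[
p_s(z,y)\le Cs^{-d/2}e^{-\operatorname{dist}(z,y)^2/(Cs)},\qquad
|\nabla_z\log p_s(z,y)|\le C\big(s^{-1}\operatorname{dist}(z,y)+s^{-1/2}\big),
\]
valid for $s\le t$. The bridge to $y$ has drift $\nabla\log p_{t-s}(\cdot,y)$. Thus $\mathrm dZ=\mathrm dM+a_s\dd s$, where $M$ is a martingale with $\mathrm d\langle M\rangle\le\mathrm{Id}\dd s$, and
\[
\sqrt{t-s}\,|a_s|\le C\big(1+\operatorname{dist}(\omega_s,y)/\sqrt{t-s}\big).
\]
For $s\ge t/2$ the density of $\omega_s$ is at most $Cp_{t-s}(\cdot,y)$. Hence $\exp(\sqrt{t-s}\,|a_s|)$ has mean at most some constant $C_1$.

Choose $\eta\le t/2$ with $4\theta\sqrt\eta\le1$. Jensen's inequality for the probability measure $\mathrm ds/(2\sqrt{\eta(t-s)})$ on $(t-\eta,t)$ shows that $\exp(2\theta\int_{t-\eta}^t|a_s|\dd s)$ has mean at most $C_1$. On $[0,t-\eta]$ the drift $a$ is bounded. So for a suitable $C_\theta$ the exponent in the lemma is at most
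\[
\sum_i\Big(\int h^i\cdot\mathrm dM^i-\int|h^i|^2\dd s\Big)+\theta\sum_i\int_{t-\eta}^t|a^i_s|\dd s .
\]
The Cauchy--Schwarz inequality gives the claim with $c=\frac12\log C_1$.
\end{proof}

Let $\bR$ be any mixture of the measures $\bar R_{x,y}$, and let $P$ be a law on $\Omega^N$. Lemma \ref{lem:exp} and the entropy inequality give, for $|h^i|\le1$ and every $\theta>0$,
\begin{equation}\label{eq:key}
P\Big[\Big|\frac1N\sum_i\int h^i\cdot\mathrm dZ^i\Big|\Big]
\le\frac{N^{-1}\Ent(P|\bR)+c+1}{\theta}+C_\theta\,P\Big[\frac1N\sum_i\int|h^i|\dd s\Big].
\end{equation}
By conditioning, the $h^i$ may also depend on further paths that are independent of $\omega^1,\dots,\omega^N$. We note two consequences.

First, let $Q$ be a law on $\Omega$ with $\Ent(Q|\bar R_{Q_0,Q_t})<\infty$. By \eqref{eq:key} with $N=1$, there is a vector measure $j^Q=j_s^Q(\mathrm dx)\dd s$, the \emph{current} of $Q$, such that
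\begin{equation}\label{eq:current}
Q\Big[\int h(s,\omega_{s-})\cdot\mathrm dZ_s\Big]=\int h\cdot\mathrm dj^Q,\qquad
\|j^Q\|\le C\big(1+\Ent(Q|\bar R_{Q_0,Q_t})\big)
\end{equation}
for bounded measurable $h$.

Second, consider integrals whose integrand is a continuous function of time and of the current positions. The bridge laws form a weakly compact family, so by \eqref{eq:key} the Riemann sums converge in $L^1(\bar R_{x,y})$, uniformly in $x,y$. Such an integral therefore has a single version valid under all bridges. By Lemma \ref{lem:exp}, its exponential moments are uniformly bounded and continuous in $(x,y)$. In particular, by Girsanov's formula,
\[
q_N(x,y)=R_{x,y}[\mathcal D_N],\qquad
\mathcal D_N=\exp\sum_{i=1}^N\int B(\omega^i_{s-},L_{s-})\cdot\mathrm dZ^i_s,
\]
is a continuous positive transition density of the $N$-particle system. Put
\[
\bar q_N(x,y)=\frac1{N!}\sum_\pi q_N(x_\pi,y),
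\]
where $x_\pi$ runs through the permutations of $x$. This function is symmetric in $x$ and in $y$. By exchangeability,
\begin{equation}\label{eq:rho}
\rho_{N,t}(y)=\int\bar q_N(x,y)\,\mu_{N,0}(\mathrm dx).
\end{equation}

\subsection{Randomly matched bridges}

In the rest of this section, $x=x^N$ and $y=y^N$ satisfy $L(x)\to\mu$ and $L(y)\to\nu$. Put $\bR_N=\frac1{N!}\sum_\pi\bar R_{x_\pi,y}$. Call a law $Q$ on $\Omega$ \emph{admissible} if $Q_0=\mu$, $Q_t=\nu$ and $\Ent(Q|\bar R_{\mu,\nu})<\infty$.

\begin{lemma}\label{lem:ldp}
Let $P_N$ be laws on $\Omega^N$ with $\Ent(P_N|\bR_N)=O(N)$. Then $\bL_N$ is tight under $P_N$. If $\bL_N\to\bQ$ in law, then $\bQ$ is almost surely admissible and
\[
\E\Ent(\bQ|\bar R_{\mu,\nu})\le\liminf\tfrac1N\Ent(P_N|\bR_N).
\]
Conversely, for each admissible $Q$ there are $P_N$ such that $\bL_N\to Q$ in probability and $\limsup\frac1N\Ent(P_N|\bR_N)\le\Ent(Q|\bar R_{\mu,\nu})$.
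\end{lemma}

\begin{proof}
We combine three known large deviation principles.

By \cite[Theorem 1]{Tr08}, if $L(z)\to\zeta$ in a Polish space and $\pi$ is a uniform permutation, then $\frac1N\sum_i\delta_{(z_i,z_{\pi(i)})}$ has rate $\Ent(\cdot|\zeta\otimes\zeta)$ on the couplings of $\zeta$ with itself, and rate $\infty$ elsewhere. Apply this to $z_i=(x_i,y_i)$, along subsequences for which $L(z)$ converges, and contract. The empirical measure of the end points under $\bR_N$ then has rate $\Ent(\cdot|\mu\otimes\nu)$ on the couplings of $\mu$ and $\nu$.

By \cite[Theorem 3.5]{DG87}, if the empirical measure of given end points tends to $\varpi$, then that of independent bridges has the good rate function $\Ent(Q|\int\bar R_{u,v}\,\varpi(\mathrm du,\mathrm dv))$ on the laws $Q$ whose end points have law $\varpi$.

The set of all $\varpi$ is compact, so the two rates add \cite{Bi04}. Hence under $\bR_N$ the measure $\bL_N$ has a good rate function, equal to $\Ent(Q|\bar R_{\mu,\nu})$ for admissible $Q$ and $\infty$ otherwise.

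Tightness under $P_N$ follows from exponential tightness and the entropy inequality. For the lower bound, apply the entropy inequality and Varadhan's lemma to bounded continuous functions that increase to the rate function. For the converse, condition $\bR_N$ on $\bL_N$ lying in slowly shrinking balls around $Q$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\Ent(P_N|\bR_N)=O(N)$ and $\bL_N\to\bQ$ in law under $P_N$. Let $\omega^0$ be an independent path with law $\bar R_{u_N,v_N}$, where $(u_N,v_N)\to(u,v)$. For a continuous function $h$ on $E\times\cP\times E$, put
\[
X_N=\frac1N\sum_{i=1}^N\int h(\omega^i_{s-},L_{s-},\omega^0_{s-})\cdot\mathrm dZ^i_s,\qquad
Y_N=\int B(\omega^0_{s-},L_{s-})\cdot\mathrm dZ^0_s .
\]
Then $(X_N,Y_N)\to(X,Y)$ in law and $\E X_N\to\E X$, where
\[
X=\int h(z,\bQ_s,\omega^0_s)\cdot j^{\bQ}(\mathrm ds,\mathrm dz),\qquad
Y=\int B(\omega^0_{s-},\bQ_s)\cdot\mathrm dZ^0_s ,
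\]
and in the limit $\omega^0$ has law $\bar R_{u,v}$ and is independent of $\bQ$.
\end{lemma}

\begin{proof}
Freeze the integrands at the left end points of a time grid, writing $X$ as a $\bQ$-expectation by \eqref{eq:current}. The resulting change of the integrand, averaged over $i$ and $s$ in absolute value, is a bounded function of $(\bL_N,\omega^0)$. This function is almost surely continuous under the limit law, since there are no fixed jump times. Its expectation therefore converges as $N\to\infty$, and the limit tends to zero with the mesh.

Now apply \eqref{eq:key}: to $X_N$ as it stands, to $X$ with $N=1$ and $P=\bQ$, and to $Y_N$ and $Y$ with $N=1$ and a single bridge. Let $N\to\infty$, then let the mesh tend to zero, and then let $\theta\to\infty$. The $L^1$ distances between the four integrals and their Riemann sums vanish in this limit.

In the diffusion model, the Riemann sums are bounded continuous functions of $(\bL_N,\omega^0)$, and the lemma follows. In the jump model, first discard the paths with more than $M$ jumps. If $n$ is the number of jumps, then $\bar R_{u,v}[\exp(\theta n1_{n>M})]\le2$ for all $u,v$ once $M$ is large. By the entropy inequality, discarding costs $O(1/\theta)$ in $L^1$, uniformly in $N$ and in the limit. The truncated sums are bounded and almost surely continuous.
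\end{proof}

\subsection{The exponential order of the transition density}

For admissible $Q$ with marginals $\gamma_s=Q_s$, define
\[
\Psi(Q)=\int B(z,\gamma_s)\cdot j^Q(\mathrm ds,\mathrm dz),\qquad
\cJ(Q)=\Ent(Q|R_{\mu,\nu})-\Psi(Q)=\Ent(Q|R^\gamma_{\mu,\nu}).
\]
Let $S(\mu,\nu)$ be the infimum of $\cJ$ over admissible $Q$. By \eqref{eq:key}, $|\Psi(Q)|\le\frac12\Ent(Q|\bar R_{\mu,\nu})+C$. Comparing with $Q=\bar R_{\mu,\nu}$, we see that $S$ is bounded, and that so are the entropies and currents of its minimizers.

If \eqref{eq:action} is finite, it has exactly one minimizer, because it minimizes a relative entropy over a convex set closed in total variation \cite[Theorem 2.1]{Cs75}. Therefore
\begin{equation}\label{eq:V}
V_t(\nu)=\inf_\mu\{I_0(\mu)+S(\mu,\nu)\},
\end{equation}
and optimal trajectories correspond one-to-one to pairs of a minimizer $\mu$ of \eqref{eq:V} and a minimizer $Q$ for $S(\mu,\nu)$.

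Write $\bar q_N(x,y)=\bR_N[e^{N\Phi_N}]$ with $N\Phi_N=\log\mathcal D_N+\sum_i\log p(\omega^i_0,\omega^i_t)$. Let $P_N^*$ be the probability measure proportional to $e^{N\Phi_N}\bR_N$. By Lemma \ref{lem:exp},
\begin{equation}\label{eq:L2}
\bR_N\big[(\mathrm dP_N^*/\mathrm d\bR_N)^2\big]\le e^{CN},\qquad\text{and hence}\qquad\Ent(P_N^*|\bR_N)\le CN .
\end{equation}

\begin{proposition}\label{prop:laplace}
The function $S$ is continuous, and $-\frac1N\log\bar q_N(x,y)-S(L(x),L(y))\to0$ uniformly in $x,y$. Every limit in law of $\bL_N$ under $P_N^*$ is almost surely a minimizer for $S(\mu,\nu)$. In particular, minimizers exist.
\end{proposition}

\begin{proof}
By the Gibbs variational principle,
\[
-\tfrac1N\log\bar q_N(x,y)=\min_P\big\{\tfrac1N\Ent(P|\bR_N)-P[\Phi_N]\big\},
\]
and the minimum is attained at $P_N^*$. Use Lemma \ref{lem:conv} with $h=B$, and note that
\[
\Ent(Q|\bar R_{\mu,\nu})-Q[\log p(\omega_0,\omega_t)]=\Ent(Q|R_{\mu,\nu}).
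\]
The converse part of Lemma \ref{lem:ldp} shows that the upper limit is at most $S(\mu,\nu)$. The first part shows that, along any subsequence with $\bL_N\to\bQ$ under $P^*_N$, the lower limit is at least $\E\cJ(\bQ)\ge S(\mu,\nu)$. This gives convergence, and $\cJ(\bQ)=S(\mu,\nu)$ almost surely. The sequences $x,y$ were arbitrary and $\cP$ is compact, so $S$ is continuous and the convergence is uniform.
\end{proof}

\section{A study of the optimizers and their Hamilton equations}\label{sec:optimizers}

Fix $\mu,\nu$ and a minimizer $Q$ for $S(\mu,\nu)$, with marginals $\gamma_s$ and current $j$. Define
\begin{gather*}
w_s(z)=\int DB(x,\gamma_s,z)\cdot j_s(\mathrm dx),\qquad
G(\omega)=\int B(\omega_{s-},\gamma_s)\cdot\mathrm dZ_s+\int w_s(\omega_s)\dd s,\\
K(x,y)=K^Q(x,y)=R_{x,y}[e^G].
\end{gather*}
Since $\int\|w_s\|_\infty\dd s\le C$, the kernel $K$ is continuous and $C^{-1}\le K\le C$. For such a kernel, the Schr\"odinger system
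\begin{equation}\label{eq:schr}
\phi(y)=\int\frac{K(x,y)}{\psi(x)}\,\mu(\mathrm dx),\qquad
\psi(x)=\int\frac{K(x,y)}{\phi(y)}\,\nu(\mathrm dy)\qquad(x,y\in E)
\end{equation}
has a continuous positive solution, unique up to $(\phi,\psi)\mapsto(c\phi,\psi/c)$ \cite{Be60}. Put $k(x,y)=K(x,y)/(\psi(x)\phi(y))$. Then $C^{-1}\le k\le C$, and for \emph{all} $x,y\in E$,
\begin{equation}\label{eq:k}
\int k(x',y)\,\mu(\mathrm dx')=1=\int k(x,y')\,\nu(\mathrm dy').
\end{equation}

\begin{proposition}\label{prop:EL}
We have $Q=e^GR_{\mu,\nu}/(\psi(\omega_0)\phi(\omega_t))$. Moreover, for all $\nu'\in\cP$,
\[
S(\mu,\nu')\le S(\mu,\nu)-(\nu'-\nu)[\log\phi]+C\|\nu'-\nu\|^2 .
\]
\end{proposition}

\begin{proof}
Let $Q'$ have finite entropy and current $j'$, and let $\eps=\sup_s\|Q'_s-Q_s\|$. The quantity $\Psi(Q')-\Psi(Q)-(Q'-Q)[G]$ is the sum of two terms. One is the integral of $B(\cdot,Q'_s)-B(\cdot,Q_s)$ against $j'-j$. The other is the integral against $j$ of the first-order Taylor remainder of $B$. Hence
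\begin{equation}\label{eq:taylor}
\big|\Psi(Q')-\Psi(Q)-(Q'-Q)[G]\big|\le C\eps\|j'-j\|+C\eps^2 .
\end{equation}
Apply this to $Q+\theta(Q''-Q)$ with $Q''$ admissible, use convexity of the entropy, and let $\theta\downarrow0$. This shows that $Q$ minimizes $\Ent(\cdot|e^GR_{\mu,\nu})$ among admissible laws. By \eqref{eq:k}, the law $\hat Q=e^GR_{\mu,\nu}/(\psi(\omega_0)\phi(\omega_t))$ is admissible, and
\[
\Ent(Q''|e^GR_{\mu,\nu})=\Ent(Q''|\hat Q)-\mu[\log\psi]-\nu[\log\phi].
\]
Thus $Q=\hat Q$.

For the second claim we may assume that $\eps_0=\|\nu'-\nu\|$ is small, since $S$ and the oscillation of $\log\phi$ are uniformly bounded. Put
\[
k'(x,y)=k(x,y)-(\nu'-\nu)[k(x,\cdot)] .
\]
Then $|k'-k|\le C\eps_0$, so $k'>0$. By \eqref{eq:k}, $k'\,\mu\otimes\nu'$ is a coupling of $\mu$ and $\nu'$. Let $\Gamma_{x,y}=e^GR_{x,y}/K(x,y)$, and let $Q'$ be the mixture of the $\Gamma_{x,y}$ over this coupling.

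The law $Q$ is the mixture of the same $\Gamma_{x,y}$ over $k\,\mu\otimes\nu$. The $\Gamma_{x,y}$ have uniformly bounded currents by Lemma \ref{lem:exp} and \eqref{eq:current}. So $\|Q'-Q\|+\|j'-j\|\le C\eps_0$, and \eqref{eq:taylor} gives
\[
\cJ(Q')-\cJ(Q)\le\Ent(Q'|e^GR_{\mu,\nu'})-\Ent(Q|e^GR_{\mu,\nu})+C\eps_0^2 .
\]
The difference of the two entropies equals
\[
-(\nu'-\nu)[\log\phi]+\iint k'\log(k'/k)\dd\mu\dd\nu' .
\]
Both $k$ and $k'$ are probability densities for $\mu\otimes\nu'$. The last integral is therefore at most $\iint(k'-k)^2/k\dd\mu\dd\nu'\le C\eps_0^2$.
\end{proof}

Let $K_{s,s'}$ be the kernel defined like $K$ on the time interval $[s,s']$. It is the Feynman--Kac kernel of $A_{\gamma_s}+w_s$. Put
\[
\phi_s(y)=\int\frac{K_{0,s}(x,y)}{\psi(x)}\,\mu(\mathrm dx)\quad(s>0),\qquad
\psi_s(x)=\int\frac{K_{s,t}(x,y)}{\phi(y)}\,\nu(\mathrm dy)\quad(s<t),
\]
so that $\phi_t=\phi$ and $\psi_0=\psi$. Let $\psi_t$ be the density of the measure $\nu/\phi$, understood as a distribution in the diffusion model.

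\begin{lemma}\label{lem:hamilton}
For $0<s\le t$ we have $\gamma_s=\phi_s\psi_s\lambda$. In particular, $\gamma_s$ has full support for $0<s<t$. Moreover,
\begin{equation}\label{eq:ham}
\partial_s\phi=A_{\gamma_s}^*\phi+w_s\phi,\qquad
-\partial_s\psi=A_{\gamma_s}\psi+w_s\psi,\qquad
w_s(z)=\int\phi_s\,DA(\gamma_s,z)\psi_s\dd\lambda .
\end{equation}
Here $A^*$ is the adjoint in $L^2(\lambda)$, and $DA$ is obtained from $A$ by differentiating the coefficients in $\mu$. In the diffusion model, $s\mapsto\phi_s$ is continuous from $(0,t]$ into every $C^l$.
\end{lemma}

\begin{proof}
The formula for $\gamma_s$ follows from Proposition \ref{prop:EL} and the Markov property. The two evolution equations are the forward and backward Feynman--Kac equations.

In the diffusion model, the drift is bounded in every $C^l$, and $w\in L^1((0,t);C^l)$ for every $l$. For such coefficients the energy estimate
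\[
\tfrac{\mathrm d}{\mathrm ds}\|\phi\|_{W^l}^2+c\|\phi\|_{W^{l+1}}^2\le C_l\big(1+\|w_s\|_{C^{|l|}}\big)\|\phi\|_{W^l}^2
\]
holds for every $l\in\mathbb Z$. Starting from a measure and iterating in $l$ gives the stated regularity of $\phi$. The same argument applies to $\psi$ on $[0,t)$.

By Proposition \ref{prop:EL}, $Q$ is the Doob transform by $\psi$. It has jump rates $r(x,y,\gamma_s)\psi_s(y)/\psi_s(x)$, or drift $b+\nabla\log\psi_s$. Inserting its current in the definition of $w$ gives, in the two models respectively,
\begin{gather*}
w_s(z)=\sum_{x\to y}\lambda(x)\phi_s(x)\,Dr(x,y,\gamma_s,z)\,\big(\psi_s(y)-\psi_s(x)\big),\\
w_s(z)=\int\phi_s\,Db(\cdot,\gamma_s,z)\cdot\nabla\psi_s\dd\lambda .\qedhere
\end{gather*}
\end{proof}

The system \eqref{eq:ham} is the Hamiltonian system of $H$, written in terms of the position $\phi\psi\lambda$ and the momentum $\log\psi$. An infinite momentum at the boundary is now just a zero of $\psi_t$.

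\begin{proposition}\label{prop:uc}
Let $Q$ and $\tilde Q$ be minimizers for $S(\mu,\nu)$ and $S(\tilde\mu,\nu)$. If $\phi_t$ and $\tilde\phi_t$ are proportional, then $\gamma=\tilde\gamma$.
\end{proposition}

\begin{proof}
Normalize so that $\phi_t=\tilde\phi_t$. Then $X=(\phi-\tilde\phi,\psi-\tilde\psi)$ vanishes at time $t$. By continuity of the trajectories, it suffices to show that $X=0$ on $[s_0,t]$ for every $s_0>0$. In the jump model, \eqref{eq:ham} is an autonomous ordinary differential equation whose right-hand side is Lipschitz on bounded sets, and we are done.

In the diffusion model, fix $n>d/2+2$. Work in the Hilbert space $\mathcal X=W^n\times W^{-n}$, normed by powers of $1-\Delta$. On it the operator $\sA=(\frac12\Delta,-\frac12\Delta)$ is self-adjoint.

On $[s_0,t]$ the functions $\phi,\tilde\phi$ are bounded in every $C^l$ and bounded away from zero. So $\psi=\gamma/\phi$ and $\tilde\psi$ are bounded, weakly continuous measures, and hence continuous in $W^{-n+2}$. The product is bounded from $W^n\times W^{-n}$ to $W^{-n}$, which gives $\|\gamma-\tilde\gamma\|_{W^{-n}}\le C\|X\|_{\mathcal X}$. Writing $w(z)=-\langle\dive(\phi\,Db(\cdot,\gamma,z)),\psi\rangle$, we obtain
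\[
\|b(\cdot,\gamma)-b(\cdot,\tilde\gamma)\|_{C^l}+\|w-\tilde w\|_{C^l}\le C_l\|X\|_{\mathcal X}\qquad\text{for all }l .
\]
Subtract the two systems \eqref{eq:ham}. We find that $X$ is $C^1$ in $\mathcal X$ and continuous in the domain of $\sA$, and that
\begin{equation}\label{eq:diffineq}
\|X'-\sA X\|^2\le C_0\,\langle(1+|\sA|)X,X\rangle,
\end{equation}
where norms and inner products are now those of $\mathcal X$.

Let $\delta\le\min\{1/(8C_0),t-s_0\}$. On $[t-\delta,t]$ take a smooth function $\chi$ with $\chi(t-\delta)=0$ and $\chi=1$ on $[t-\delta/2,t]$. Put $\vartheta(s)=\frac\tau2(s-t+\delta)^2$ and $Y=e^\vartheta\chi X$. Since $Y$ vanishes at both ends, integration by parts gives
\[
\int e^{2\vartheta}\|(\partial_s-\sA)(\chi X)\|^2
=\int\|Y'-(\sA+\vartheta')Y\|^2
\ge\int\|(\sA+\vartheta')Y\|^2+\tau\|Y\|^2 .
\]
For real $a$ and large $\tau$, using $|\vartheta'|\le\tau\delta$,
\[
1+|a|\le1+\tfrac1{4\delta}+\delta(a+\vartheta')^2+\tau\delta\le2\delta\big((a+\vartheta')^2+\tau\big).
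\]
By the spectral theorem and \eqref{eq:diffineq}, the quantity $\mathcal E=\int\langle(1+|\sA|)Y,Y\rangle$ therefore satisfies
\[
\mathcal E\le4\delta C_0\,\mathcal E+4\delta\int e^{2\vartheta}(\chi')^2\|X\|^2 .
\]
Hence $\int_{t-\delta/2}^te^{2\vartheta}\|X\|^2\le Ce^{2\vartheta(t-\delta/2)}$, with $C$ independent of $\tau$. Letting $\tau\to\infty$ gives $X=0$ on $[t-\delta/2,t]$. Iterating this argument reaches every $s>s_0$.
\end{proof}

\section{Ratios of transition densities}\label{sec:ratios}

For $x,y\in E^N$ and $u,v\in E$, the effect of adding a particle that travels from $u$ to $v$ is measured by
\[
T^{x,y}_N(u,v)=\frac1{\bar q_N(x,y)}\,\frac1{N!}\sum_\pi q_{N+1}\big((u,x_\pi),(v,y)\big).
\]
For $x\in E^{N+1}$, let $x^{(i)}$ be $x$ with its $i$-th entry removed. Sorting the permutations by the partner of $v$ gives
\begin{equation}\label{eq:expand}
\bar q_{N+1}(x,(v,y))=\frac1{N+1}\sum_{i=1}^{N+1}T_N^{x^{(i)},y}(x_i,v)\,\bar q_N(x^{(i)},y).
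\end{equation}
The analogous expansion holds with the roles of initial and final points exchanged.

\begin{lemma}\label{lem:cavity}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $C^{-1}\le T_N^{x,y}\le C$.
\item $T_N^{x,y}(u,v)-T_N^{x,y}(u,v')\to0$ as $N\to\infty$ and $\operatorname{dist}(v,v')\to0$, uniformly in $x,y,u$.
\item If $S(\mu,\nu)$ has a unique minimizer $Q$, then $T_N^{x,y}\to K^Q$ uniformly on $E^2$ as $N\to\infty$, $L(x)\to\mu$ and $L(y)\to\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_N^{x,y}(u,v)=p(u,v)\,(\bar R_{u,v}\otimes P_N^*)[\mathcal D_{N+1}/\mathcal D_N]$. Let $L^+=L+\frac1{N+1}(\delta_{\omega^0}-L)$ be the empirical measure including the new particle. Then $\log(\mathcal D_{N+1}/\mathcal D_N)=X_N'+Y_N'$, where
\[
X_N'=\frac1N\sum_{i=1}^N\int N\big(B(\omega^i_{s-},L^+_{s-})-B(\omega^i_{s-},L_{s-})\big)\cdot\mathrm dZ^i_s,\qquad
Y_N'=\int B(\omega^0_{s-},L^+_{s-})\cdot\mathrm dZ^0_s .
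\]
These integrands are bounded. They differ by a uniform $o(1)$ from those of $X_N$ and $Y_N$ in Lemma \ref{lem:conv}, taken with $h=DB$.

Lemma \ref{lem:exp} for one particle bounds all exponential moments of $Y_N'$. For $X'_N$, condition on $\omega^0$ and use Jensen's inequality, \eqref{eq:L2} and Lemma \ref{lem:exp}. For real $\theta$ this gives
\[
P_N^*[e^{\theta X_N'}]\le P_N^*[e^{\theta NX_N'}]^{1/N}\le\big(e^{CN}\,\bR_N[e^{2\theta NX_N'}]\big)^{1/(2N)}\le C(\theta).
\]
So $(\mathcal D_{N+1}/\mathcal D_N)^{\pm1}$ is bounded in $L^2$, which proves (i).

Next take a sequence along which $L(x)$ and $L(y)$ converge, $(u_N,v_N)\to(u,v)$, and $\bL_N\to\bQ$ in law under $P_N^*$. By \eqref{eq:key} and Lemma \ref{lem:conv}, $X_N'+Y_N'$ converges in law to $G(\omega^0)$, where $G$ is built from $\bQ$. By uniform integrability,
\[
T_N^{x,y}(u_N,v_N)\to\E K^{\bQ}(u,v).
\]
Every sequence has a subsequence of this kind, and $\bQ$ is a minimizer by Proposition \ref{prop:laplace}. This proves (ii) and (iii).
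\end{proof}

\begin{proposition}\label{prop:ratio}
Suppose that $S(\mu,\nu)$ has a unique minimizer. Then, uniformly in $v,v'\in E$,
\[
\frac{\bar q_{N+1}(x,(v,y))}{\bar q_{N+1}(x,(v',y))}\to\frac{\phi(v)}{\phi(v')}\qquad\text{as }N\to\infty,\ L(x)\to\mu,\ L(y)\to\nu .
\]
\end{proposition}

\begin{proof}
Put $\tilde q_N(x,y)=\bar q_N(x,y)/\prod_i\psi(x_i)\phi(y_i)$. Consider the largest factor by which $\tilde q_N(x,y)$ changes when one entry of $x$ is changed. Let $\Theta_1\ge1$ be its upper limit as $N\to\infty$, $L(x)\to\mu$ and $L(y)\to\nu$. Define $\Theta_2$ in the same way for an entry of $y$. Both are finite, by the two expansions and Lemma \ref{lem:cavity}(i). We must show that $\Theta_2=1$.

By \eqref{eq:expand} and Lemma \ref{lem:cavity}(iii), uniformly in $v$,
\[
\tilde q_{N+1}(x,(v,y))=\frac{1+o(1)}{N+1}\sum_ik(x_i,v)\,a_i,\qquad a_i=\tilde q_N(x^{(i)},y).
\]
Up to order, any two of the $x^{(i)}$ differ in at most one entry. Hence $\max a_i\le(\Theta_1+o(1))\min a_i$.

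By \eqref{eq:k}, the weights $k(x_i,v)/(N+1)$ sum to $1+o(1)$, uniformly in $v$. Each is at least $\kappa/(N+1)$, where $\kappa=\min k\in(0,1]$. The weighted sums for two values of $v$ thus differ by at most $(1-\kappa)(\max a_i-\min a_i)+o(\min a_i)$, and each is at least $(1-o(1))\min a_i$. Therefore
\[
\Theta_2-1\le(1-\kappa)(\Theta_1-1).
\]
The other expansion gives $\Theta_1-1\le(1-\kappa)(\Theta_2-1)$. So $\Theta_1=\Theta_2=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:regularity}, \ref{thm:main} and \ref{thm:boundary}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
By \eqref{eq:V} and continuity of $S$, the function $V_t$ is finite and continuous, and the infimum is attained. The asymptotics of $\rho_{N,t}$ follow from \eqref{eq:rho}, Proposition \ref{prop:laplace} and Varadhan's lemma. Sanov's theorem then gives $I_t=\Ent+V_t$. Inequality \eqref{eq:super} follows from Proposition \ref{prop:EL}, since $V_t(\nu')\le I_0(\gamma_0)+S(\gamma_0,\nu')$. The last claim is Proposition \ref{prop:uc}.
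\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(b)$\Rightarrow$(a). Under (b), problem \eqref{eq:V} has a unique minimizer $\mu$, and $S(\mu,\nu)$ has a unique minimizer. Let $L(y)\to\nu$ and fix $v'\in E$. By \eqref{eq:rho}, the ratio $\rho_{N+1,t}(v,y)/\rho_{N+1,t}(v',y)$ is the average of the ratio in Proposition \ref{prop:ratio} over $x$, with $x$ drawn from the law proportional to $\bar q_{N+1}(x,(v',y))\,\mu_{N+1,0}(\mathrm dx)$.

Under this law $L(x)\to\mu$ in probability, by Proposition \ref{prop:laplace} and the initial large deviation principle. The averaged ratio is bounded, by \eqref{eq:expand} and Lemma \ref{lem:cavity}(i). So the average tends to $\phi_t(v)/\phi_t(v')$, uniformly in $v$. Hence $\nu$ is good, with limit proportional to $\phi_t\lambda$.

\smallskip
(a)$\Rightarrow$(c). By \eqref{eq:rho} and \eqref{eq:expand}, the function $v\mapsto\rho_{N+1,t}(v,y)$ is a positive mixture of functions $T_N^{x,y}(u,\cdot)$. By Lemma \ref{lem:cavity}(i) and (ii), the conditional densities are therefore bounded above and below, and asymptotically equicontinuous. So their weak convergence is uniform convergence to some $e^{-g}$ with $g\in C(E)$.

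Given $\eps>0$, there is thus a neighbourhood $O$ of $\nu$ such that, for large $N$,
\begin{equation}\label{eq:onestep}
\big|\log\rho_{N+1,t}(v',y)-\log\rho_{N+1,t}(v,y)+g(v')-g(v)\big|\le\eps
\end{equation}
for all $v,v'\in E$ and all $y$ with $L(y)\in O$.

Let $\eta=\|\nu'-\nu\|$ be small. Approximating a maximal coupling, choose configurations of $N$ spins whose empirical measures tend to $\nu$ and $\nu'$, and which differ at no more than $\eta N$ sites. Pass from one to the other, one site at a time. For large $N$ all intermediate empirical measures lie in $O$. Sum \eqref{eq:onestep}, divide by $N$ and use Theorem \ref{thm:regularity}. This gives
\[
\big|V_t(\nu')-V_t(\nu)-(\nu'-\nu)[g]\big|\le\eps\eta .
\]
So $V_t$ is differentiable at $\nu$ with gradient $g$, which also proves the last sentence of the theorem.

\smallskip
(c)$\Rightarrow$(b) for $\nu$ of full support. Let $g=\nabla V_t(\nu)$ and take any optimal trajectory. Apply \eqref{eq:super} to $\nu'=(1-\eps)\nu+\eps\delta_z$ and let $\eps\downarrow0$. We get
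\[
g(z)+\log\phi_t(z)\le\nu[g+\log\phi_t]\qquad\text{for all }z\in E .
\]
The continuous function $g+\log\phi_t$ is therefore constant on the support of $\nu$, which is $E$. So all optimal trajectories have proportional $\phi_t$, and they coincide.
\end{proof}

For Theorem \ref{thm:boundary} we need dynamic programming. Subscripts on $\cA$ indicate the time interval.

\begin{lemma}\label{lem:dp}
Let $0<s<t$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For the problem on $[s,t]$ with initial rate function $I_s$, the optimal trajectories ending in $\nu$ are the restrictions of the optimal trajectories for $(t,\nu)$.
\item If $\gamma$ is optimal for $(t,\nu)$, then $\gamma|_{[0,s]}$ is the only optimal trajectory for $(s,\gamma_s)$, and $\nabla V_s(\gamma_s)=-\log\phi_s$ modulo constants.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $R^\gamma_{\gamma_0,\gamma_t}$ is the integral over $\lambda(\mathrm dz)$ of the product of the corresponding measures on $[0,s]$ and $[s,t]$, both pinned at $z$ at time $s$. Apply the chain rule at time $s$ and superadditivity of the entropy. Equality holds when past and future are conditionally independent given the position at time $s$. This gives
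\[
\cA_{0,t}(\gamma)=\cA_{0,s}(\gamma)+\Ent(\gamma_s)+\cA_{s,t}(\gamma),
\]
and shows that the minimizer in \eqref{eq:action} restricts to the minimizers on the two subintervals. Since $I_s=\Ent+V_s$, statement (i) follows.

It also follows that $\gamma|_{[0,s]}$ is optimal for $(s,\gamma_s)$. Replacing it by any other optimal trajectory for $(s,\gamma_s)$ yields an optimal $\tilde\gamma$ for $(t,\nu)$ with $\tilde\gamma=\gamma$ on $[s,t]$. The two path laws then agree on $[s,t]$, so they have the same $w$ there and the same $K_{s,t}$. Both $(\phi_t,\psi_s)$ and $(\tilde\phi_t,\tilde\psi_s)$ solve \eqref{eq:schr} for the data $(K_{s,t},\gamma_s,\nu)$. Hence $\phi_t$ and $\tilde\phi_t$ are proportional, and $\tilde\gamma=\gamma$ by Proposition \ref{prop:uc}.

Finally, $(\phi_s,\psi_0)$ solves \eqref{eq:schr} for $(K_{0,s},\gamma_0,\gamma_s)$. The proof of Theorem \ref{thm:main} then gives the gradient.
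\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
(b)$\Rightarrow$(a$^*$). Let $t_N\to t$, fix $s\in(0,t)$ and put $s_N=s+t_N-t$. Since rates and drifts are bounded, the empirical measures at times $s_N$ and $s$ are exponentially equivalent. So the laws $\mu_{N,s_N}$ satisfy Assumption \ref{ass} with rate function $I_s$.

Their evolution over the fixed time $t-s$ is $\mu_{N,t_N}$. By Lemma \ref{lem:dp}(i) and Theorem \ref{thm:main}, $\nu$ is good for this sequence. Interlacing two sequences $(t_N)$ shows that the limit does not depend on the sequence.

\smallskip
By Lemma \ref{lem:dp}(ii) and Lemma \ref{lem:hamilton}, for each optimal trajectory the function $-\log\phi_t=\lim_{s\uparrow t}\nabla V_s(\gamma_s)$ is a reachable gradient. So reachable gradients exist, and (c$^*$)$\Rightarrow$(b) by Proposition \ref{prop:uc}.

\smallskip
(a$^*$)$\Rightarrow$(c$^*$). Let $g=\lim\nabla V_{t_n}(\nu_n)$ be reachable. By Theorem \ref{thm:main}, $\nu_n$ is good at time $t_n$, with limit proportional to $e^{-\nabla V_{t_n}(\nu_n)}\lambda$. A diagonal argument shows that the limit in (a$^*$) is proportional to $e^{-g}\lambda$. This determines $g$ modulo constants.
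\end{proof}

\section{Proof of Theorem \ref{thm:Rd}}\label{sec:Rd}

\emph{Equivalence of \textup{(b)} and \textup{(c)}.} This is the classical argument of \cite[Section 6.4]{CS04}. By the growth condition and Gronwall's lemma, paths of bounded cost are uniformly bounded. So minimizers exist, and with $p=\dot\gamma-b(\gamma)$ they solve
\[
\dot\gamma=b(\gamma)+p,\qquad\dot p=-(\nabla b(\gamma))^{\mathsf T}p .
\]
A minimizer is thus determined by $(\gamma_t,p_t)$. Comparison with the path $\gamma_s+sz/t$ gives, locally uniformly,
\[
I_t(\gamma_t+z)\le I_t(\gamma_t)+p_t\cdot z+C|z|^2 .
\]
If $I_t$ is differentiable at $\alpha$, this forces $p_t=\nabla I_t(\alpha)$, so the minimizer is unique. Conversely, if it is unique, then by compactness the final momenta of minimizers ending at $\alpha_n\to\alpha$ converge to $p_t$. The inequality at $\alpha$ and at $\alpha_n$ then gives differentiability.

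\smallskip
The mean solves $\mathrm dM=b(M)\dd s+N^{-1/2}\mathrm dW$. Let $g_N$ be its continuous density at time $t$.

\begin{lemma}\label{lem:Rd}
For each ball $U\subset\R^d$ there are functions $u_N$ such that $g_N=(1+o(1))e^{-Nu_N}$ and $u_N\to I_t$, both uniformly on $U$. Moreover,
\[
u_N(y')\le u_N(y)+\xi_N(y)\cdot(y'-y)+C|y'-y|^2\qquad(y,y'\in U)
\]
for some vectors with $|\xi_N(y)|\le C$.
\end{lemma}

\begin{proof}
Fix $\ell>\sup_UI_t$. Applying the generator to $(1+|x|^2)^N$ shows that there is a ball $U'$, containing a neighbourhood of $\overline U$, such that $M$ is outside $U'$ at some time in $[0,t]$ with probability at most $e^{-N\ell}$. Replace $b$ by a compactly supported $C^{1,1}$ field $\tilde b$ that agrees with it on $U'$, and restrict the initial law to $U'$. Let $e^{-Nu_N}$ be the resulting density at time $t$.

In $U'$, both the original and the modified densities exceed that of the process killed on leaving $U'$. The excess is in each case a nonnegative solution of the Fokker--Planck equation, of mass at most $e^{-N\ell}$ at each time. In the variables $(Ns,Ny)$ this equation is uniformly parabolic with bounded drift. The local maximum estimate \cite{AS67} therefore gives
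\begin{equation}\label{eq:trunc}
|g_N-e^{-Nu_N}|\le CN^de^{-N\ell}\quad\text{on }U .
\end{equation}

Let $x$ have the restricted initial law, let $\zeta$ be an independent standard Brownian bridge, and put $\omega^y_s=x+\frac st(y-x)+N^{-1/2}\zeta_s$. By Girsanov's formula, $e^{-Nu_N(y)}=(N/2\pi t)^{d/2}\,\E e^{-NF_y}$, where
\[
F_y=\frac{|y-x|^2}{2t}-\int\tilde b(\omega^y)\cdot\mathrm d\omega^y+\frac12\int|\tilde b(\omega^y)|^2\dd s .
\]
The process $N^{-1/2}\zeta$ has the law of an average of $N$ independent bridges. So the proof of Lemma \ref{lem:exp} gives $\E\exp(N\int h\cdot\mathrm d\omega^y)\le e^{C_\theta N}$ for predictable $|h|\le\theta$.

Let $\E^*$ denote expectation under the law tilted by $e^{-NF_y}$. As in \eqref{eq:L2} and \eqref{eq:key}, this law has entropy $O(N)$, and $\E^*|\int h\cdot\mathrm d\omega^y|\le C\sup|h|$. Jensen's inequality gives
\[
u_N(y')-u_N(y)\le\E^*[F_{y'}-F_y].
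\]
Since $\omega^{y'}_s=\omega^y_s+\frac st(y'-y)$, a first-order Taylor expansion of $\tilde b$ yields the stated inequality.

In particular, the $u_N$ are uniformly Lipschitz on $U$. The Freidlin--Wentzell principle \cite{FW98} for $M(t)$ then gives $u_N\to I_t$ uniformly, as the modification changes probabilities by at most $e^{-N\ell}$. Finally, \eqref{eq:trunc} gives $g_N=(1+o(1))e^{-Nu_N}$.
\end{proof}

\emph{\textup{(c)}$\Rightarrow$\textup{(a)}.} The fluctuations $X^i-M$ are Gaussian and independent of $M$. Given that the other spins have mean $m$, the density of $z=\sigma_1-m$ is therefore proportional to
\[
\frac{g_N(m+z/N)}{g_N(m)}\,\exp\Big(-\frac{N-1}N\,\frac{|z|^2}{2(1+t)}\Big).
\]
Let $m\to\alpha$, and take $U$ to be the ball of radius $2$ around $\alpha$. The region $|z|\ge N$ contributes at most $N^de^{CN-cN^2}$ to the integral. On $|z|\le N$ the first factor is at most $Ce^{C|z|}$.

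If $y_N\to\alpha$, every limit point of $\xi_N(y_N)$ is a supergradient of $I_t$ at $\alpha$, and so equals $\nabla I_t(\alpha)$. Using Lemma \ref{lem:Rd} at both $m$ and $m+z/N$, we see that the first factor tends to $e^{-\nabla I_t(\alpha)\cdot z}$. Dominated convergence gives the stated Gaussian limit.

\smallskip
\emph{\textup{(a)}$\Rightarrow$\textup{(c)}.} The function $I_t$ is locally semiconcave. If it is not differentiable at $\alpha$, there are two sequences of differentiability points tending to $\alpha$ whose gradients have different limits \cite[Theorems 3.3.4 and 3.3.6]{CS04}. A diagonal argument then produces two different limiting conditional laws. \qed

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

For (i) and (ii), define $h$ by $\tanh h=e^{-2t}$, so that $p(x,y)\propto e^{hxy}$. Write $V(m)=U(m)+hm$ and $\pi_N\propto e^{-NU(m)}\lambda^N$. At a configuration with $n$ minus spins, $\rho_{N,t}$ is proportional to
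\[
f_N(n)=\pi_N\big[e^{-2h(x_1+\dots+x_n)}\big].
\]
Given $n$ minus spins among the others, the odds of a minus spin are $f_N(n+1)/f_N(n)$. Moreover, $S(\mu,\delta_1)=-\mu[\log p(\cdot,1)]$, with unique minimizer $\bar R_{\mu,\delta_1}$. So the optimal trajectories for $(t,\delta_1)$ correspond to the global minimizers of $U+\Ent$.

\smallskip
(i) Here $\pi_N$ is the zero-field Curie--Weiss measure, with spontaneous magnetization $m_\beta>0$. For fixed $n$,
\[
f_N(n)\to\tfrac12(a_+^n+a_-^n),\qquad a_\pm=\cosh2h\pm m_\beta\sinh2h .
\]
The limiting odds for $n=0$ and $n=1$ differ, so $\delta_1$ is bad.

Put $a=\nu(\{-1\})$. A Gaussian transform of $f_N$ and Theorem \ref{thm:regularity} give
\[
V_t(\nu)=\mathrm{const}+\min_{z\in\R}\Big\{\tfrac\beta2z^2-(1-a)\log\cosh(\beta z)-a\log\cosh(\beta z+2h)\Big\}.
\]
For $a>0$, comparing $z$ with $-z$ shows that minimizers are nonnegative. They solve
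\[
z=(1-a)\tanh(\beta z)+a\tanh(\beta z+2h).
\]
The right-hand side is concave on $[0,\infty)$ and positive at $0$, so the minimizer is unique. Thus $V_t$ is a concave Lipschitz function of $a\in[0,1]$ that is differentiable on $(0,1)$. It is therefore $C^1$ on $[0,1]$.

\smallskip
(ii) Choose a smooth $U$ such that $U+\Ent$ has exactly two global minimizers $m_1<m_2$ in $(-1,1)$, quartic at $m_1$ and quadratic at $m_2$. There are then two optimal trajectories. By Stirling's formula, the $\pi_N$-weights of the two wells are in a ratio of order $N^{1/4}$. So $m\to m_1$ in probability under $\pi_N$.

Let $n=o(N)$, and tilt $\pi_N$ by $e^{-2h(x_1+\dots+x_n)}$. This multiplies the law of $m$ by a decreasing function of $m$ of size $e^{o(N)}$. The probability of $\{m>m_1+\eps\}$ can only decrease, and that of $\{m<m_1-\eps\}$ stays exponentially small. So $m\to m_1$ still holds. The last $N-n$ spins remain exchangeable, and hence
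\[
f_N(n+1)/f_N(n)\to\cosh2h-m_1\sinh2h .
\]
Thus $\delta_1$ is good.

\smallskip
(iii) Put $v_\pm(m)=\frac{1\mp m}2\,r(\mp1,\pm1,m)$ and $p_*=\frac14\log(v_-/v_+)$. In terms of the magnetization, the Hamiltonian is
\[
H(m,p)=v_+(e^{2p}-1)+v_-(e^{-2p}-1)=-(\sqrt{v_+}-\sqrt{v_-})^2+4\sqrt{v_+v_-}\,\sinh^2(p-p_*).
\]
Choose positive $C^{1,\alpha}$ rates and $V\in C^1$ such that, on a neighbourhood $O$ of $0$,
\[
v_-=1,\qquad v_+=(2+|m|^{1+\alpha})^2,\qquad\sinh(I_0'-p_*)=-\tfrac12\sgn(m)|m|^{(1+\alpha)/2}.
\]
Then $H(m,I_0'(m))=-1$ on $O$, so $\cL(m,v)\ge I_0'(m)v+1$ there. A path in $O$ therefore costs at least $I_0(\gamma_t)+t$, with equality exactly when
\[
\dot\gamma=\partial_pH(\gamma,I_0'(\gamma)).
\]
The right-hand side is continuous, and it is asymptotic to $-8\sgn(\gamma)|\gamma|^{(1+\alpha)/2}$ as $\gamma\to0$.

Let $t$ be small. Paths that end near $0$ and leave $O$ are not optimal, since $\cL$ is superlinear in the velocity. Every point near $0$ is the end point of a solution of the last equation that stays in $O$. So $I_t=I_0+t$ near $0$, and this function is $C^1$. Finally, $(1+\alpha)/2<1$, so solutions reach $0$ in finite time and stay there. Infinitely many of them end at $0$ at time $t$, and all of these are minimizers. \qed

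\end{document}
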